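\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\E}{{\rm E}}
\newcommand{\eq}{{\rm eq}}
\newcommand{\prob}{{\rm Prob}}
\newcommand{\G}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\He}{{\rm He}}

\begin{document}
\title{Collapse times at the angle of repose:\\ activation, waiting, and bursts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Luck--Mehta model of a vibrated sandpile, the angle of repose is held up
by the square of a slow density fluctuation, and occasionally collapses to zero.
The equilibrium probability $\Pi$ of the collapsed state is known exactly, but
the time to collapse has only been estimated, as $1/\Pi$. We derive the
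low-temperature distribution of this time, prefactor included, for a coupling
through any power $p>0$ of the density fluctuation. Its mean is asymptotic to
$1/(H_p\La\Pi)+(\ln2)/\g$. Here $\g$ is the ratio of the two relaxation rates,
$\La$ grows as the power $1/(p+1)$ of the inverse temperature, and $H_p$ is a
pure number, with $5/4<H_2\le36/25$. The result holds uniformly through the slow
dynamical regime. It shows that collapses are Poissonian only well below a
crossover temperature, which is logarithmically smaller than the one previously
proposed. At the crossover they come in bursts. Above it, the collapse time is
independent of the vibration intensity to leading order.
\end{abstract}

\section{Introduction}

A gently shaken sandpile can keep a finite slope for as long as an experiment
lasts~\cite{jln}. Luck and Mehta~\cite{lm} attributed this stability to
dilatancy. They described it by two coupled stochastic equations, in which the
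angle $\theta$ is driven upwards by the square of a density fluctuation $\phi$.
Their model has two parameters: an effective temperature $\eps$, and the ratio
$\g$ of the relaxation rates of $\phi$ and $\theta$.

The central result of~\cite{lm} concerns collapse. An exact solution for the
equilibrium state gives the probability $\Pi$ that $\theta$ is negative. For
$\eps\ll\g^2$ this is a stretched exponential,
$\Pi\sim\exp(-\frac32(\g^2/\eps)^{1/3})$. It was inferred that collapses then
form a Poisson process, with a characteristic time $\tau\sim1/\Pi$. The model
has since been reviewed in~\cite{review,book}, but we know of no calculation of
the collapse time itself.

An equilibrium probability does not determine a first-passage time. It gives the
fraction of time spent in the collapsed state, and says nothing about the length
of the visits or their grouping. Nor does the Eyring--Kramers formula apply,
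even in its irreversible form~\cite{br}, because only one of the two noises is
weak. The problem resembles escape over a fluctuating barrier~\cite{fluct},
except that the barrier vanishes at one value of the fluctuating variable.

We have two aims here. The first is to find the distribution of the collapse
time. The second is to remove the restriction to a quadratic coupling, on which
the solution of~\cite{lm} depends. For a coupling $|\phi|^p$ we prove that the
mean collapse time obeys
\begin{equation}
\tau\approx\frac{1}{H_p\La\Pi}+\frac{\ln2}{\g},
\qquad\La\propto\left(\frac{\g^p}{\eps}\right)^{1/(p+1)}.
\label{intro}
\end{equation}
Throughout, $\approx$ means that the ratio of the two sides tends to unity. The
first term is an \emph{activation} time, shorter than $1/\Pi$ by the factor
$H_p\La$. The second is the time spent \emph{waiting} for the density
fluctuation to vanish. The Poissonian picture is correct when the first term
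dominates. For $p=2$ and small $\g$, the crossover lies at
$\eps\approx27\g^2/\ln^3(1/\g)$. In the scaling regime of~\cite{lm}, where
$\eps/\g^2$ is fixed, the second term dominates, and $\tau$ grows as $1/\Pi^2$.

Several ideas used below are established ones. The computation of $\Pi$ is a
small-deviation problem. Its exponential order is what the theory of weighted
$L^p$ norms~\cite{li} leads one to expect, while prefactors are known for
quadratic functionals~\cite{np} and for unweighted $L^p$ functionals on a finite
interval~\cite{fatalov}. The constant $H_p$ is of the type introduced by
Pickands~\cite{pickands}; see also~\cite{aldous,albin}. The limit law that we
reach is that of a harmonically bound particle with a point sink, familiar from
reaction kinetics~\cite{sink}. Our contribution is to prove that sandpile
collapse obeys this law, uniformly in $\g$, and to find the strength of the
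sink. All proofs are given in the Appendix.

\section{The model}

We consider the equations
\begin{equation}
\dot\theta=-a\theta+b|\phi|^p+\Delta_1\eta_1,\qquad
\dot\phi=-c\phi+\Delta_2\eta_2,
\end{equation}
where $p>0$ and the Gaussian white noises obey
$\langle\eta_i(t)\eta_j(t')\rangle=2\delta_{ij}\delta(t-t')$. The model
of~\cite{lm} is the case $p=2$. We measure time in units of $1/a$, the density
fluctuation in units of $\phi_\eq=\Delta_2/\sqrt c$, and the angle in units of
$b\phi_\eq^p/a$. This gives
\begin{equation}
\dot\theta=-\theta+|\phi|^p+\sqrt\eps\,\eta_1,\qquad
\dot\phi=-\g\phi+\sqrt\g\,\eta_2,
\label{model}
\end{equation}
with $\g=c/a$ and $\eps=a\Delta_1^2/(b^2\phi_\eq^{2p})$. The quantities of
interest are
\begin{equation}
\Pi=\prob_\eq(\theta<0),\qquad T=\inf\{t\ge0:\theta(t)\le0\},\qquad
\tau=\E_\eq T,
\end{equation}
where $\E$ denotes an average, and the subscript `eq' an equilibrium initial
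state.

We work in the low-temperature regime
\begin{equation}
\eps\to0,\qquad 0<\g\le\g_0,\qquad\eps\ln\g\to0,
\label{regime}
\end{equation}
with $\g_0$ fixed but arbitrary. Thus $\g$ may be constant, or may vanish as any
power of $\eps$. The last condition only excludes a density that relaxes
exponentially slowly in $1/\eps$.

Collapse has its own natural scales. Let $e_p$ be the ground-state energy of
$-\d^2/\d\xi^2+|\xi|^p$, so that $e_2=1$. We set
\begin{equation}
\La=\left(\frac{e_p^{p+2}\g^p}{\eps}\right)^{1/(p+1)},\qquad
x=\left(\frac\La\eps\right)^{1/2},\qquad
\delta=\frac1\La,\qquad\omega=\frac\g\La.
\end{equation}
In terms of $s=\La t$, $\Theta=x\theta$ and $\Phi=\phi/\sqrt\omega$,
equations~(\ref{model}) read
\begin{equation}
\frac{\d\Theta}{\d s}=V(\Phi)-\delta\,\Theta+\eta_1,\qquad
\frac{\d\Phi}{\d s}=-\omega\Phi+\eta_2,\qquad
V(\Phi)=\frac{|\Phi|^p}{e_p^{(p+2)/2}},
\label{fast}
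\end{equation}
with noises normalised as before. The potential $V$ has unit ground-state
energy. We call its ground state $\psi$:
\begin{equation}
\psi''=(V-1)\psi,\qquad\psi>0,\qquad\int\psi\,\d\Phi=1.
\label{psi}
\end{equation}
For $p=2$, $\psi$ is the unit Gaussian density.

No parameter survives in~(\ref{fast}) when $\La\to\infty$. During a collapse,
the angle and the density therefore evolve on the \emph{same} time scale
$1/\La$, however small $\g$ may be.

\section{Collapse probability in equilibrium}

Our first result extends the stretched exponential of~\cite{lm} to all
couplings. As $\La\to\infty$, uniformly in $\g\le\g_0$,
\begin{equation}
\Pi\approx\Pi_*=A_p(\g)\,\g^{1/2}\,\La^{((p+2)\g-3)/4}
\exp\left(-\frac{p+1}{2}\,\La\right).
\label{pi}
\end{equation}
The amplitude $A_p(\g)$, given by~(\ref{amp}), stays between two positive
constants for $0<\g\le\g_0$. For $p=2$, equation~(\ref{pi}) reproduces the
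asymptotic form of the exact solution of~\cite{lm}, from which
\begin{equation}
A_2(\g)=\frac{2^\g}{\Gamma(2\g+1)^{1/2}}\left(\frac{8}{9\pi}\right)^{1/4}.
\end{equation}

The exponent $1/3$ is thus the case $p=2$ of the exponent $1/(p+1)$. The
integrability of the quadratic model plays no role in the derivation. A pile
reaches a zero angle by keeping its density fluctuation small for a long time,
and under this constraint $\Phi$ follows the ground state of a slowly stiffening
potential.

\section{The statistics of collapse times}

To pass from $\Pi$ to a rate, we need one number describing a single collapse.
Put $\delta=\omega=0$ in~(\ref{fast}), and let $m(\Phi)$ be the mean of the
largest drop that the angle ever makes below its initial value:
\begin{equation}
S(s)=\int_0^s\bigl(V(\Phi)+\eta_1\bigr)\,\d r,\qquad
m(\Phi)=\E_\Phi\max_{s\ge0}\,(-S(s)).
\end{equation}
The subscript gives the starting point of the Brownian motion $\Phi$. The number
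in question is
\begin{equation}
H_p=1+\int(1-V)\,m\,\psi\,\d\Phi.
\label{H}
\end{equation}
It depends on $p$ alone, and obeys $1\le H_p<\infty$. For the original model we
prove that
\begin{equation}
\frac54<H_2\le\frac{36}{25},
\label{Hbounds}
\end{equation}
which places it within 8 percent of $1.34$. We then define
\begin{equation}
R=H_p\La\Pi_*,\qquad\kappa=\frac R\g,\qquad\tau_*=\frac1R+\frac{\ln2}{\g}.
\end{equation}
The parameter $\kappa$ compares the activation rate $R$ with the relaxation rate
of the density. We also need the functions
\begin{equation}
K_u(y)=\frac{1}{\sqrt{1-\e^{-2u}}}\exp\left(-\frac{y^2}{2(\e^{2u}-1)}\right),
\qquad\G_q(y)=\int_0^\infty\e^{-qu}K_u(y)\,\d u.
\end{equation}
Here $K_u(y)$ is the probability density for $\phi$ to go from $y$ to $0$ in a
time $u/\g$, divided by its equilibrium value.

Our main result is the following. \emph{Fix $q_0>0$ and set
$q=q_0/(\g\tau_*)$. Throughout regime~(\ref{regime}), and uniformly for initial
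conditions $(\theta_0,y)$ in compact subsets of $(0,\infty)\times\mathbb R$,}
\begin{equation}
\E_{\theta_0,y}\,\e^{-q\g T}=\frac{\kappa\,\G_q(y)}{1+\kappa\,\G_q(0)}+o(1).
\label{main}
\end{equation}
\emph{For a pile started in equilibrium,}
\begin{equation}
\E_\eq\,\e^{-q\g T}=\left(\frac q\kappa
+\frac{\sqrt\pi\;\Gamma(1+q/2)}{\Gamma((1+q)/2)}\right)^{-1}+o(1).
\label{maineq}
\end{equation}
\emph{All moments of $T/\tau_*$ are asymptotically those of these laws. In
particular, $\tau\approx\tau_*$.}

This is the precise form of~(\ref{intro}). For $p=2$ it reads
\begin{equation}
\tau\approx\frac{\Gamma(2\g+1)^{1/2}}{H_2\,(2\La)^\g}
\left(\frac{9\pi}{8\g^2\La}\right)^{1/4}\e^{3\La/2}+\frac{\ln2}{\g},
\qquad\La=\left(\frac{\g^2}{\eps}\right)^{1/3}.
\end{equation}

Later collapses can be described as well. Since $\theta$ crosses zero infinitely
often during one collapse, we put $T_1=T$, and let $T_{j+1}$ be the first zero
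of $\theta$ after time $T_j+1$. \emph{If $\kappa$ stays bounded, the intervals
$T_{j+1}-T_j$ become independent of each other and of $T_1$, with}
\begin{equation}
\E\,\e^{-q\g(T_{j+1}-T_j)}=\frac{\kappa\,\G_q(0)}{1+\kappa\,\G_q(0)}+o(1).
\label{gaps}
\end{equation}

Three kinds of behaviour follow.

\smallskip\noindent$\bullet$
For $\kappa\to0$, collapse is \emph{activated}. Both~(\ref{maineq})
and~(\ref{gaps}) tend to $1/(1+q_0)$, so that the collapses form a Poisson
process of rate $R$. This covers the limit $\eps\to0$ at fixed $\g$, where it
proves the picture proposed in~\cite{lm} and supplies its prefactor.

\smallskip\noindent$\bullet$
For finite $\kappa$, collapses come in \emph{bursts}. The law on the right
of~(\ref{gaps}) still has mean $1/R$, but its variance is
$(1+2\kappa\ln2)/R^2$, which exceeds the Poissonian value. A pile that has just
collapsed has a small $\phi$, and is likely to collapse again before $\phi$
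moves away.

\smallskip\noindent$\bullet$
For $\kappa\to\infty$, collapse is limited by \emph{waiting}. The law of $T$ is
that of the first zero of $\phi$, and involves neither $\eps$ nor $p$.

\smallskip
The two extreme cases are compared in Table~\ref{table}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Mechanism&activation&waiting\\
\hline
Condition&$\kappa\to0$&$\kappa\to\infty$\\
Mean time $\tau$&$1/(H_p\La\Pi)$&$(\ln2)/\g$\\
$\prob_\eq(T>t)$&$\e^{-Rt}$&$(2/\pi)\arcsin\e^{-\g t}$\\
Dependence on $\eps$&stretched exponential&none\\
\hline
\end{tabular}
\caption{\small Leading behaviour of the collapse time on either side of the
crossover.}
\label{table}
\end{table}

For small $\g$, equation~(\ref{pi}) shows that $\kappa$ is of order unity when
$(p+1)\La\approx\ln(1/\g)$. The crossover temperature is therefore
\begin{equation}
\eps_{\rm c}\approx e_p^{p+2}\,\g^p\left(\frac{p+1}{\ln(1/\g)}\right)^{p+1},
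\qquad\text{i.e.,}\qquad
\eps_{\rm c}\approx\frac{27\g^2}{\ln^3(1/\g)}\quad(p=2).
\label{cross}
\end{equation}

The condition $\eps\ll\g^2$ is thus not enough to make collapse Poissonian. In
the window $1\ll\La\ll\ln(1/\g)$, the probability $\Pi$ already has its
stretched exponential form, and equals $\g^{1/2+o(1)}$. Yet
$\tau\approx(\ln2)/\g$, so that
\begin{equation}
\tau=\Pi^{-2+o(1)}.
\end{equation}
The same is true in the scaling regime of~\cite{lm}, where
$\zeta=\g/\eps^{1/2}$ is fixed and $\Pi$ is proportional to $\g^{1/2}$.

There is a simple interpretation. Before the density fluctuation leaves the
neighbourhood of zero, it returns there a number of times of order $\g^{-1/2}$,
up to powers of $\La$. The pile survives all these attempts only if the
activation factor $\e^{-(p+1)\La/2}$ is smaller than about $\g^{1/2}$.

\section{Discussion}

We have obtained the distribution of the collapse time of a vibrated sandpile,
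for an arbitrary power-law coupling to dilatancy. Its mean is the sum of two
delays: the density fluctuation must first reach zero, and the vibrations must
then take advantage of it. Only the second delay is activated. When the first
dominates, the lifetime of the pile is $(\ln2)/c$ in the original units, and
measures the relaxation rate of the density directly. When the second dominates,
its temperature dependence measures the exponent $p$.

Some questions remain open. We have no closed form for $H_p$, nor for $A_p(\g)$
when $p\ne2$. The weakly dilatant limit $\g\to\infty$, and the case of an
exponentially slow density, lie outside regime~(\ref{regime}).

\appendix
\section*{Appendix. Derivation of the results}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We write $\beta=2/(p+2)$, and $u=\omega s=\g t$ for the slow time. The centred
Gaussian density of variance $v$ is $n_v$, so that the equilibrium density of
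$\Phi$ is $n_{1/\omega}$. From now on $c$ and $C$ denote positive constants,
independent of $\La$ and of $\g\le\g_0$. Unless stated otherwise, $\La$ is large
and limits refer to $\La\to\infty$.

Two copies of the one-dimensional diffusion $|\Phi|$ can be coupled so as to
keep their order. The whole path of $\Theta$ is therefore stochastically
increasing in $\Theta(0)$ and $|\Phi(0)|$. We refer to this as monotonicity.

\subsection*{A.1. An adiabatic estimate}

Define
\begin{equation}
X_s=\int_0^s\e^{-\delta r}V(\Phi(r))\,\d r,\qquad
w_k(\Phi)=\E_\Phi\,\e^{-kX_\infty},\qquad G(\La)=\E_\eq\,\e^{-X_\infty}.
\end{equation}
We have $X_\infty=x\int_0^\infty\e^{-t}|\phi|^p\,\d t$, with
$x=(\La/e_p)^{1/\beta}\g^{-p/2}$. Hence, at fixed $\g$,
$\int n_{1/\omega}w_k\,\d\Phi=G(k^\beta\La)$. With $k=\e^{\delta\sigma}$, the
Feynman--Kac equation is
\begin{equation}
\partial_\sigma w_k=w_k''-\omega\Phi\,w_k'-kVw_k.
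\label{fk}
\end{equation}

We start with a crude bound. Let $1/4\le k\le2$ and $k'=k\e^{-\delta}$. A path
started at $\Phi$ keeps a modulus above $|\Phi|/2$ for a unit time, except with
probability at most $C\e^{-c\Phi^2}$. By monotonicity, $w_{k'}$ is largest at
the origin. The Markov property at time $1$ thus gives
\[
w_k(\Phi)\le C\,w_{k'}(0)\,B(\Phi),\qquad B(\Phi)=\exp(-c|\Phi|^{\min(p,2)}).
\]
By the parabolic Harnack inequality~\cite{as}, a positive solution of~(\ref{fk})
on $[\sigma-2,\sigma]\times[-2,2]$ obeys
$w(\sigma-1,0)\le C\min_{|\Phi|\le1}w(\sigma,\Phi)$, where $C$ depends only on
bounds for the coefficients in this rectangle. Therefore
\begin{equation}
w_k(\Phi)\le C\,B(\Phi)\min_{[-1,1]}w_k.
\label{crude}
\end{equation}

Next we project onto the instantaneous ground state, as is done for a similar
equation in~\cite{mz}. Let $\chi_k(\Phi)=k^{\beta/4}\chi_1(k^{\beta/2}\Phi)$ be
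the ground state of $-\partial^2+kV$, with unit $L^2$ norm. Its energy is
$k^\beta$, and the gap above it is at least some $g>0$. Put
\[
a_k=(\chi_k,w_k),\qquad\varrho=\|w_k/a_k-\chi_k\|,\qquad
D=\Phi\,\partial+\tfrac12.
\]
The operator $D$ is antisymmetric, and
$\partial_\sigma\chi_k=\frac12\beta\delta D\chi_k$ is square integrable.
Equation~(\ref{fk}) yields
\begin{align}
\partial_\sigma\ln a_k&=-k^\beta+\frac\omega2
+\Bigl(\omega+\frac{\beta\delta}2\Bigr)
\Bigl(D\chi_k,\frac{w_k}{a_k}-\chi_k\Bigr)
=-k^\beta+\frac\omega2+O(\delta\varrho),\label{lna}\\
\tfrac12\partial_\sigma\|w_k\|^2&\le
\Bigl(-k^\beta+\frac\omega2\Bigr)\|w_k\|^2-g\,a_k^2\varrho^2.
\end{align}
Now $\|w_k\|^2=a_k^2(1+\varrho^2)$, and $\varrho$ is bounded by~(\ref{crude}).
It follows that
\[
\partial_\sigma\varrho^2\le-2g\varrho^2+C\delta\varrho
\le-g\varrho^2+C\delta^2.
\]
Since $\sigma$ advances by $\La\ln2$ between $k=1/4$ and $k=1/2$, we get
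$\varrho=O(\delta)$ for $1/2\le k\le2$. In this range~(\ref{lna}) integrates to
\begin{equation}
a_k/a_1=k^{\g/2}\,\e^{-\La(k^\beta-1)/\beta}\,(1+O(\delta)).
\end{equation}
Moreover, $w_k/a_k-\chi_k$ is $O(\delta^{1/2})$ in $L^1$, by the Schwarz
inequality for $|\Phi|\le\La$ and by~(\ref{crude}) beyond. We also have
$n_{1/\omega}(\Phi)=n_{1/\omega}(0)(1+O(\delta\Phi^2))$ and
$\int\chi_k=k^{-\beta/4}\int\chi_1$. Hence
\begin{equation}
\frac{G(k^\beta\La)}{G(\La)}
=k^{\g/2-\beta/4}\,\e^{-\La(k^\beta-1)/\beta}\,(1+O(\La^{-1/2})).
\label{ratio}
\end{equation}

The errors in~(\ref{ratio}) are summable along a geometric sequence of values of
$\La$. The limit
\begin{equation}
A_p(\g)=\frac{1}{\sqrt{2\pi(2-\beta)\g}}\;
\lim_{\La\to\infty}\La^{1/4-\g/(2\beta)}\,\e^{\La/\beta}\,G(\La)
\label{amp}
\end{equation}
therefore exists, with a relative error that is uniform in $\g$. To bound it,
fix one large value of $\La$. There $w_1\le CB$, while Jensen's inequality gives
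$w_1\ge c$ on $[-1,1]$. Thus $G/\sqrt\g$ lies between two positive constants,
and so does $A_p(\g)$.

\subsection*{A.2. The equilibrium probability}

Let $Q_s$ be the equilibrium law of the path $\Phi$, weighted by $\e^{-X_s}$ and
normalised. Take $k=1+\mu/\sqrt\La$ in the above estimates, with $\mu$ real and
fixed. For any bounded $f$ they give
\[
Q_\infty\bigl[\e^{-\mu(X_\infty-\La)/\sqrt\La}f(\Phi(0))\bigr]
\to\e^{(1-\beta)\mu^2/2}\int f\psi\,\d\Phi.
\]
Under $Q_\infty$ we thus have, in distribution,
\begin{equation}
\bigl((X_\infty-\La)/\sqrt\La,\ \Phi(0)\bigr)\to(\xi,\Phi_*),
\label{clt}
\end{equation}
where $\xi$ and $\Phi_*$ are independent, with densities $n_{1-\beta}$ and
$\psi$.

The equilibrium process $\Phi$ is reversible. The equilibrium angle $\Theta$ is
therefore distributed as $X_\infty$ plus an independent Gaussian variable of
variance $\La$. We use the identity
\begin{equation}
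n_v(\Theta-X)=\e^{v/2}\,\e^{\Theta}\,\e^{-X}\,n_v(\Theta+v-X)
\label{tilt}
\end{equation}
with $v=\La$, and integrate over $\Theta<0$. Dominated convergence
and~(\ref{clt}) give
\begin{equation}
\Pi\approx\frac{\e^{\La/2}G(\La)}{\sqrt\La}\,\E\,n_1(\xi)
=\frac{\e^{\La/2}G(\La)}{\sqrt{2\pi(2-\beta)\La}}.
\label{piG}
\end{equation}
Together with~(\ref{amp}), this proves~(\ref{pi}).

\subsection*{A.3. Visits to zero from a given initial state}

We first truncate the weight at $s_0=\La^{3/2}$. The proof of~(\ref{crude})
applies equally to $\E_\Phi\e^{-X_{s_0}}$, so that $\Phi(0)$ has a density below
$CB$ under $Q_{s_0}$. Under this law $\Phi$ is a diffusion with an additional
drift, equal to twice the logarithmic derivative of the mean remaining weight.
By monotonicity, this drift points towards the origin. It\^o's formula for the
even moments then gives
\begin{equation}
Q_{s_0}\bigl[|\Phi(r)|^j\bigr]\le C_j(1+r)^{j/2}\qquad(r\ge0,\ j>0).
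\label{mom}
\end{equation}
As $\delta s_0=\sqrt\La$, it follows that $Q_{s_0}[X_\infty-X_{s_0}]\to0$.
Consequently $\E_\eq\e^{-X_{s_0}}\approx G(\La)$, and~(\ref{clt}) also holds for
$X_{s_0}$ under $Q_{s_0}$.

Now start the model from $(\theta_0,y)$. We have
\begin{equation}
\Theta(s)=\e^{-\delta s}x\theta_0+Z_s+U_s,\qquad
Z_s=\int_0^s\e^{-\delta(s-r)}V(\Phi(r))\,\d r,
\label{sol}
\end{equation}
where $U_s$ is Gaussian, independent of $\Phi$, with variance
$v=\La(1-\e^{-2\delta s})$.

Let $s\ge\La^2$, so that $u_0=\omega s_0\le u/\sqrt\La$. Read backwards from
time $s$, the density is an equilibrium path conditioned to end at $y$. Up to
time $s_0$, this conditioning amounts to a weight $K_{u-u_0}(\phi(s_0),y)$,
where
\[
K_u(y',y)=\frac{1}{\sqrt{1-\e^{-2u}}}
\exp\left(\frac{y^2}2-\frac{(y-\e^{-u}y')^2}{2(1-\e^{-2u})}\right),
\qquad K_u(0,y)=K_u(y).
\]
Let $Q^y$ follow $Q_{s_0}$ up to time $s_0$, and the Ornstein--Uhlenbeck bridge
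to $\phi(s)=y$ afterwards. We obtain the exact relation
\begin{equation}
\E_y\bigl[\e^{-Z_s}f(Z_s,\Phi(s))\bigr]=\E_\eq\bigl[\e^{-X_{s_0}}\bigr]\,
Q^y\bigl[K_{u-u_0}(\phi(s_0),y)\,\e^{X_{s_0}-X_s}f(X_s,\Phi(0))\bigr].
\label{rev}
\end{equation}
For $y=0$ the kernel is at most $K_{u/2}(0)\le\sqrt2\,K_u(0)$, and so
\begin{equation}
\E_0\,\e^{-Z_s}\le C\,G(\La)\,K_u(0).
\label{Zbound}
\end{equation}

Suppose further that $y$ is bounded, and that $u\ge u_1$ for some fixed $u_1>0$.
The kernel in~(\ref{rev}) is then bounded. By~(\ref{mom}), the mean square of
$\e^{-(u-u_0)}\phi(s_0)$ is at most $Cu_0\e^{-u}\le C/\sqrt\La$. The kernel
therefore equals $K_u(y)+o(1)$ in probability.

At a time $r>s_0$, the bridge $\Phi(r)$ has variance at most $2r$. Its mean is
bounded in modulus by
$|\Phi(s_0)|+(r/s)|y|/\sqrt\omega\le|\Phi(s_0)|+C\sqrt r$. Hence~(\ref{mom})
also holds under $Q^y$, and $X_s-X_{s_0}\to0$ in mean. For bounded continuous
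$f$ we conclude that
\begin{equation}
\E_y\Bigl[\e^{-Z_s}f\Bigl(\frac{Z_s-\La}{\sqrt\La},\Phi(s)\Bigr)\Bigr]
=G(\La)\,K_u(y)\,\bigl(\E f(\xi,\Phi_*)+o(1)\bigr).
\label{Zlim}
\end{equation}

Visits to zero come in clusters, which we count by their last
members~\cite{obrien}. For a fixed integer $\ell\ge1$, define the events
\[
I_s=\{\Theta\le0\text{ somewhere in }[s,s+1]\},\qquad
J_s=I_s\setminus(I_{s+1}\cup\dots\cup I_{s+\ell}).
\]
Let $M$ and $M'$ be the maxima of
$-\int_0^r\e^{\delta r'}(V(\Phi)+\eta_1)(s+r')\,\d r'$ over $0\le r\le1$ and
$1\le r\le\ell+1$, respectively. Then
\[
I_s=\{\Theta(s)\le M\},\qquad J_s=\{M'<\Theta(s)\le M\}.
\]
The pair $(M,M')$ depends on the past only through $\Phi(s)$. Dropping $V$ gives
$M\le\overline M$, where $\overline M$ is independent of the past and has
uniformly Gaussian tails. We need three estimates.

\smallskip\noindent$\bullet$
\emph{Short times.} There is a $k_0>0$ such that, for all $s$ and all initial
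states,
\begin{equation}
\prob(I_s)\le C\exp\bigl(-k_0\,\e^{-\delta s}\Theta(0)-c\min(s,\La)\bigr).
\label{short}
\end{equation}
Indeed, $\prob(I_s)\le\E\,\e^{k_0(\overline M-\Theta(s))}$. With
$s'=\min(s,\La)$ we have $v/2\le s'$ and $Z_s\ge\e^{-1}\int_{s-s'}^sV$.
Furthermore, for fixed $k>0$,
\[
\sup_\Phi\,\E_\Phi\exp\Bigl(-k\int_0^{s'}V\Bigr)
\le C\,\e^{-(k^\beta-\omega/2)s'}.
\]
To see this, note that one unit of time maps the constant function into $L^2$,
that the $L^2$ norm then decays at least at the stated rate, and that one more
unit maps $L^2$ into $L^\infty$. Since $\omega s'\le\g_0$, it suffices to choose
$k_0$ so small that $k_0^2<(k_0/\e)^\beta$.

\smallskip\noindent$\bullet$
\emph{Upper bound at long times.} For $s\ge\La^2$, $\theta_0\ge0$ and any $y$,
\begin{equation}
\prob(I_s)\le C\,\Pi\,K_u(0).
\label{upper}
\end{equation}
By monotonicity we may take $\theta_0=y=0$. By~(\ref{tilt}), the density of
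$\Theta(s)$ is at most $C\La^{-1/2}\e^{\La/2}\e^\Theta\,\E_0\e^{-Z_s}$.
Integrating up to $\overline M$, and using~(\ref{Zbound}) and~(\ref{piG}), we
get~(\ref{upper}).

\smallskip\noindent$\bullet$
\emph{Asymptotics at long times.} Uniformly for $s\ge\La^2$, $u\ge u_1$ and
bounded $(\theta_0,y)$,
\begin{equation}
\prob(J_s)=\Pi\,K_u(y)\,\bigl(H^{(\ell)}+o(1)\bigr),\qquad
H^{(\ell)}=\E_\psi\bigl(\e^M-\e^{M'}\bigr)_+,
\label{local}
\end{equation}
where $\E_\psi$ refers to $\delta=\omega=0$, with initial density $\psi$ for
$\Phi$. Here $\delta s\ge\max(\La,u_1/\g)$, so that the first term
of~(\ref{sol}) tends to zero and $v=\La+o(1)$. We integrate over $U_s$ by means
of~(\ref{tilt}), and find
\[
\prob(J_s)=\frac{\e^{\La/2}}{\sqrt\La}\,
\E_y\Bigl[\e^{-Z_s}\Bigl(n_1\Bigl(\frac{Z_s-\La}{\sqrt\La}\Bigr)\,
\E_{\Phi(s)}\bigl(\e^M-\e^{M'}\bigr)_++o(1)\Bigr)\Bigr].
\]
The error is uniform because $n_1$ is bounded and Lipschitz, and
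$M\le\overline M$. The inner average is bounded, and converges locally uniformly
to a continuous function of $\Phi(s)$ as $\delta,\omega\to0$.
Equations~(\ref{Zlim}) and~(\ref{piG}) now give~(\ref{local}).

By~(\ref{Zlim}), $\Phi(s)$ stays of order unity under the weight $\e^{-Z_s}$.
Since $\phi=\sqrt\omega\,\Phi$, the same calculation shows that, for any fixed
$\alpha>0$,
\begin{equation}
\prob\Bigl(I_s\text{ and }\max_{[s,s+1]}|\phi|>\alpha\Bigr)=o(\Pi).
\label{where}
\end{equation}

\subsection*{A.4. The constant $H_p$}

In this subsection $\delta=\omega=0$. The proof of~(\ref{short}) still applies,
with $\min(s,\La)=s$. It shows that $S(s)\to+\infty$ and that $m$ is bounded.

Put $N_s=\max_{r\ge s}(-S(r))$ and $\Omega(s)=\E_\psi(\e^{N_0}-\e^{N_s})$. As
$\ell\to\infty$, $H^{(\ell)}$ decreases to $\Omega(1)$. By~(\ref{psi}) and the
Feynman--Kac formula,
\[
\E_\psi\bigl[\e^{-S(s)}f(\Phi(s))\bigr]=\int f\psi\,\d\Phi.
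\]
The Markov property then gives $\Omega(s+s')=\Omega(s)+\Omega(s')$. Being
monotonic, $\Omega$ is linear, and its slope can be found from $s\to0$.

The difference $N_0-N_s$ vanishes unless the overall maximum is reached before
time $s$. This event has a probability tending to zero, because $N_0>0$ almost
surely. On it, $|N_0|$ and $|N_s|$ are at most $\max_{r\le s}|S(r)|$, which is
$O(\sqrt s)$ in every moment, and $N_0\le\overline M$. H\"older's inequality
thus gives $\Omega(s)=\E_\psi(N_0-N_s)+o(s)$. Finally,
\[
\E_\psi(N_0-N_s)=\E_\psi\bigl[m(\Phi(0))-m(\Phi(s))+S(s)\bigr]
=s\int(V\psi-m\psi'')\,\d\Phi+o(s).
\]
Equation~(\ref{psi}) gives $\int V\psi=1$, and so the last integral
is~(\ref{H}). We have shown that
\begin{equation}
\lim_{\ell\to\infty}H^{(\ell)}=H_p.
\label{Hlim}
\end{equation}
Both $1-V$ and $m$ decrease with $|\Phi|$, and $\int(1-V)\psi=0$. Hence
$H_p\ge1$.

\subsection*{A.5. The law of the collapse time}

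By passing to subsequences in regime~(\ref{regime}), we may assume that the
initial condition converges, and that $\kappa$ has a limit in $[0,\infty]$.

\smallskip\noindent$\bullet$
\emph{Bounded $\kappa$.} In this case $\La\to\infty$. Otherwise we would have
$\g\to0$ and $\g\le\La\le C$ along a subsequence, and~(\ref{pi}) would give
$\kappa\ge c\,\g^{-1/4+o(1)}\to\infty$. We also note that $q$, $\kappa/q$ and
$\kappa\G_q(y)$ are bounded, and that $\lambda=q\omega\to0$.

Put $\kappa_\ell=\kappa H^{(\ell)}/H_p$. For bounded initial data with
$\theta_0\ge0$, and for $s$ running over any grid of unit spacing,
\begin{equation}
\sum_{s>\La^2}\e^{-\lambda s}\,\prob(J_s)=\kappa_\ell\,\G_q(y)+o(1).
\label{sum}
\end{equation}
Indeed, the terms with $u\ge u_1$ form a Riemann sum of mesh $\omega$,
by~(\ref{local}) and $\Pi/\omega\approx\kappa/H_p$. Those with $u<u_1$
contribute at most $C\sqrt{u_1}$, by~(\ref{upper}), and $u_1$ is arbitrarily
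small. The part $u<\omega\La^2$ of the integral is missing from the sum. It is
at most $C\kappa(\g\La+\sqrt{\g\La})$, which vanishes because $\kappa\sqrt\g$ is
exponentially small in $\La$. For arbitrary $y$, the sum is bounded,
by~(\ref{upper}).

We now evaluate the mean of
\[
Y=\sum_{n\ge0}\e^{-\lambda n}\,{\bf1}(J_n)
\]
in two ways. Since $\Theta(0)=x\theta_0\to\infty$, the terms with $n\le\La^2$
are negligible, by~(\ref{short}). Hence $\E Y=\kappa_\ell\G_q(y)+o(1)$.

Alternatively, we condition on the history up to the first collapse, which
occurs at the rescaled time $\widehat T=\La T$. Note that
$\lambda\widehat T=q\g T$. Write $Y=Y_1+Y_2$, where $Y_1$ contains the terms
with $n\le\widehat T+\La^2$. Let $\nu$ be the number of integers $n$ in
$[\widehat T+\ell,\widehat T+\La^2]$ for which $I_n$ occurs.

No $J_n$ occurs for $n<\widehat T-1$, and the indices of two such events differ
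by more than $\ell$. If $\nu=0$, the last $n<\widehat T+\ell$ for which $I_n$
occurs also realises $J_n$. Therefore
\[
\e^{-\lambda\ell}\,{\bf1}(\nu=0)\le\e^{q\g T}\,Y_1\le\e^\lambda(1+\nu).
\]
By~(\ref{short}), the conditional mean of $\nu$ is at most $C\e^{-c\ell}+o(1)$.
This gives $\E Y_1=\E\,\e^{-q\g T}+O(\e^{-c\ell})+o(1)$.

For $Y_2$ we apply~(\ref{sum}), starting from $(0,\phi(T))$. We may replace
$\phi(T)$ by zero. Indeed, $\G_q(y)-\G_q(0)\to0$ as $y\to0$, uniformly in $q$,
and
\begin{equation}
\E\bigl[\e^{-q\g T};|\phi(T)|>\alpha\bigr]\le\sum_n\e^{-\lambda n}\,
\prob\Bigl(I_n\text{ and }\max_{[n,n+1]}|\phi|>\alpha\Bigr)\to0.
\label{phiT}
\end{equation}
The last step uses~(\ref{short}) for $n\le\La^2$, then~(\ref{upper}) for
$u<u_1$, and~(\ref{where}) for the remaining terms. Equating the two
evaluations, we find
\begin{equation}
\kappa_\ell\,\G_q(y)=\bigl(1+\kappa_\ell\,\G_q(0)\bigr)\,\E\,\e^{-q\g T}
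+O(\e^{-c\ell})+o(1).
\end{equation}
Letting $\La\to\infty$, and then $\ell\to\infty$ with the help of~(\ref{Hlim}),
proves~(\ref{main}).

The argument applies equally to the first zero after $s=\La$, starting from
$\theta_0=0$. One uses the grid $n=\La,\La+1,\dots$, on which the terms with
$n\le\La^2$ are again negligible, by~(\ref{short}). By~(\ref{phiT}) and
induction, $\phi(T_j)\to0$ in probability. The strong Markov property then
yields~(\ref{gaps}), and the independence of the intervals.

\smallskip\noindent$\bullet$
\emph{Diverging $\kappa$.} Here $\g\to0$ and $q\to q_0/\ln2$. The solution
of~(\ref{model}) is a positive term independent of $\eps$, plus
$\sqrt\eps\,U(t)$, where $U$ is a unit Ornstein--Uhlenbeck process started at
zero. For given noises, $T$ is therefore non-increasing in $\eps$. We lower
$\eps$ until $\kappa$ takes a fixed value $\kappa'$, apply the previous case,
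and let $\kappa'\to\infty$. This gives
\[
\E\,\e^{-q\g T}\ge\G_q(y)/\G_q(0)-o(1).
\]
By the strong Markov property, the ratio on the right is the Laplace transform
of the first zero of $\phi$, in the time $u$.

Conversely, as long as $|\phi|>\alpha$ we have
$\theta\ge\min(\theta_0,\alpha^p)+\sqrt\eps\,U$. For fixed $L$, the maximum of
$|U|$ over $t\le L/\g$ is $O(\sqrt{\ln(1/\g)})$ in probability. Since
$\eps\ln\g\to0$, with probability tending to one no collapse precedes both the
time $L/\g$ and the first visit of $\phi$ to $[-\alpha,\alpha]$. Letting
$L\to\infty$ and $\alpha\to0$ gives the opposite inequality, and completes the
proof of~(\ref{main}).

\smallskip\noindent$\bullet$
\emph{Equilibrium start and moments.} In equilibrium, $\theta_0$ equals
$\int_0^\infty\e^{-t}|\phi(-t)|^p\,\d t$ plus a Gaussian variable of variance
$\eps$. The pair $(\theta_0,y)$ therefore lies in a compact subset of
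$(0,\infty)\times\mathbb R$ with probability arbitrarily close to one, uniformly
in $\g\le\g_0$, and we may average~(\ref{main}). The relations
\[
\int n_1(y)\,\G_q(y)\,\d y=\frac1q,\qquad
q\,\G_q(0)=\frac{\sqrt\pi\;\Gamma(1+q/2)}{\Gamma((1+q)/2)}=1+q\ln2+O(q^2)
\]
give~(\ref{maineq}), and show that the law on its right has mean $\tau_*$.

It remains to control the tail of $T$. Put $W=1+|\theta|+|\phi|^p$ and
$t=L\tau_*$. For large $L$, both $t$ and $\g t$ are large. The explicit solution
of~(\ref{model}) then gives $(\E W(t)^2)^{1/2}\le W(0)/4+C_0$, with $C_0$
independent of $L$. Hence
\[
\E[W(t);T>t]\le\bigl(W(0)/4+C_0\bigr)\,\prob(T>t)^{1/2}\le W(0)/2.
\]
The last inequality is immediate if $W(0)\ge4C_0$. Otherwise it holds once $L$
is so large that $\prob(T>t)\le(4C_0)^{-2}$, which~(\ref{main}) and monotonicity
allow. Iteration gives $\prob(T>jL\tau_*)\le2^{-j}\,\E W(0)$. All moments of
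$T/\tau_*$ therefore converge.

\subsection*{A.6. Bounds on $H_2$}

We adapt the variational method for non-reversible diffusions~\cite{var}. On the
half-plane $\Theta>0$, let $(\cdot,\cdot)$ now denote the scalar product with
weight $\e^\Theta\psi(\Phi)$, and put $z=\e^{-\Theta}$. For $p=2$ and
$\delta=\omega=0$, the generator of~(\ref{fast}) is
$\cL=\cL_{\rm s}+\cL_{\rm a}$, with symmetric and antisymmetric parts
\[
\cL_{\rm s}=\partial_\Theta^2+\partial_\Theta+\partial_\Phi^2
-\Phi\,\partial_\Phi,\qquad
\cL_{\rm a}=(\Phi^2-1)\,\partial_\Theta+\Phi\,\partial_\Phi.
\]
For functions vanishing at $\Theta=0$, let $\|f\|_+^2=(\nabla f,\nabla f)$, and
let $\|\cdot\|_-$ be the dual norm. Hardy's inequality gives
$(f,f)\le4\|f\|_+^2$.

Put $h=\prob_\Phi(N_0\ge\Theta)-z$ and $F=\cL z=(1-\Phi^2)z$. Then
$-\cL h=F$, and~(\ref{H}) reads $H_2-1=(F,h)$. Let $h_n$ solve $-\cL h_n=F$ in
$(0,n)\times(-n,n)$, with zero boundary values. The function $h_n+z$ is the mean
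of $z$ at the exit point, and so $h_n\to h$ pointwise, because $S\to+\infty$.
Moreover $\|h_n\|_+^2=(F,h_n)$, so that $h_n$ is bounded in norm and converges
weakly. Therefore
\begin{equation}
\|h\|_+^2\le(F,h),\qquad(h,(\cL_{\rm a}-\cL_{\rm s})f)=(F,f).
\label{weak}
\end{equation}
By truncation, the second relation holds whenever $f$ is $z-z^2$ times a
polynomial in $\Phi$. Since $(f,\cL_{\rm a}f)=0$, we obtain for any two such
functions
\begin{equation}
\frac{(F,f_1)^2}{\|f_1\|_+^2+\|\cL_{\rm a}f_1\|_-^2}\le H_2-1
\le\|f_2\|_+^2+\|F+\cL_{\rm a}f_2\|_-^2.
\label{varb}
\end{equation}
The lower bound is the Schwarz inequality applied to~(\ref{weak}). The upper
bound follows by expanding the last member of
\[
(F,h)\le2(F,h)-\|h\|_+^2\le
\|F+(\cL_{\rm a}-\cL_{\rm s})f_2\|_-^2-2(F,f_2).
\]

The dual norms are elementary. Let $\He_n(\Phi)$ be the monic Hermite
polynomials, and $r_n=\frac12(1+\sqrt{1+4n})$. The solution of
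$-\cL_{\rm s}f=z^i\He_n$ is
$(z^i-z^{r_n})\He_n/[(r_n-i)(r_n+i-1)]$, understood as a limit if $i=r_n$.
Different values of $n$ are orthogonal, and
\[
(z^i\He_n,z^j\He_n)_-=\frac{n!}{(i+j-1)(r_n+i-1)(r_n+j-1)}.
\]

For the lower bound we take $f_1=-\frac12(z-z^2)\He_2$. Then
$-\cL_{\rm s}f_1=F$ and $(F,f_1)=\|f_1\|_+^2=1/2$, while
\begin{gather*}
-\cL_{\rm a}f_1=z^2+(3z^2-z)\,\He_2+(z^2-z/2)\,\He_4,\\
\|\cL_{\rm a}f_1\|_-^2=\frac1{12}+\frac16
+\frac{6}{r_4^2(r_4+1)^2}+\frac{2}{(r_4+1)^2}<\frac12,
\end{gather*}
because $r_4>5/2$. Hence $H_2-1>1/4$.

For the upper bound we take $f_2=\frac12\mu(z-z^2)$. Then
$\|f_2\|_+^2=\mu^2/12$ and
$F+\cL_{\rm a}f_2=(\mu z^2-(1+\mu/2)z)\,\He_2$. The right-hand side
of~(\ref{varb}) is $1/2+\mu/6+25\mu^2/216$, which equals $11/25$ at
$\mu=-18/25$. This proves~(\ref{Hbounds}).

\end{document}
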